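\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Beta}{\mathrm{B}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Sharp Conditions for Inverting Infinite Hankel Moment Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal H$ be the Hankel matrix of an indeterminate Hamburger moment problem and $\mathcal A$ the matrix of Taylor coefficients of its reproducing kernel. The problem has property (aci) if $\mathcal A\mathcal H=\mathcal I$ with absolutely convergent series. Berg and Szwarc proved (aci) for symmetric problems whose recurrence coefficients satisfy $\alpha:=\liminf n\log(b_n/b_{n-1})\ge1.68746$. We give an explicit necessary and sufficient condition on $(b_n)$ in the whole range $\alpha>1$. We deduce that (aci) holds if $n^2\log(b_n/b_{n-1})-3n/2$ tends to infinity and fails if this sequence is bounded above. We also find the best constants in the estimates of Berg and Szwarc. Without symmetry or regularity assumptions we characterize (aci) by the growth of the kernel, show that it is equivalent to mere convergence of the product $\mathcal A\mathcal H$, and prove that it forces the order of the problem to be at most $2/3$. The value $2/3$ is attained.
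\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 42C05; 44A60; 47B36; 30D15.

\section{Introduction and summary of results}

Let $s_n=\int x^n\,d\mu(x)$, $n\ge0$, be the moments of a probability measure on $\R$ with infinite support, and let $\mathcal H=\{s_{m+n}\}$. The orthonormal polynomials are generated from $P_{-1}=0$, $P_0=1$ by
\begin{equation}\label{rec}
xP_n(x)=b_nP_{n+1}(x)+a_nP_n(x)+b_{n-1}P_{n-1}(x),\qquad b_n>0,\quad a_n\in\R.
\end{equation}
The problem is called symmetric if all $a_n$ vanish. If it is indeterminate, the reproducing kernel
\[
K(z,w)=\sum_{n=0}^\infty P_n(z)P_n(w)=\sum_{j,k=0}^\infty a_{j,k}z^jw^k
\]
is entire, and we put
\[
\mathcal A=\{a_{j,k}\},\qquad c_k=\sqrt{a_{k,k}},\qquad p(z)=\sqrt{K(z,\bar z)},\qquad M(r)=\max_{|z|\le r}p(z).
\]
The order and type of the moment problem are those of $M$, see \cite{BP}.

The finite sections of $\mathcal H$ are inverted by the coefficient matrices of the partial sums of $K$. Berg and Szwarc \cite{BS11} asked whether this persists in the limit, that is, whether
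\begin{equation}\label{AH}
\sum_{k=0}^\infty a_{j,k}s_{k+m}=\delta_{j,m},\qquad j,m\ge0 .
\end{equation}
In \cite{BS} they studied the question by means of the following notions.

\begin{defn}
For an indeterminate moment problem we consider the properties
\begin{itemize}\itemsep=0pt
\item[(c)] each series in \eqref{AH} converges;
\item[(ac)] each series in \eqref{AH} converges absolutely;
\item[(aci)] both (ac) and the identities \eqref{AH} hold;
\item[(cs)] $\sum_n c_{2n}s_{2n}<\infty$;
\item[(cs*)] $\sum_k c_k|s_{k+m}|<\infty$ for every $m\ge0$.
\end{itemize}
\end{defn}

By \cite[Theorem 1.2]{BS},
\begin{equation}\label{chain}
\text{(cs*)}\Rightarrow\text{(aci)}\Rightarrow\text{(ac)}\Rightarrow\text{(c)},\qquad \text{(cs*)}\Rightarrow\text{(cs)}.
\end{equation}
The converses were left open in \cite[Remark 1.3]{BS}, apart from (ac) $\Rightarrow$ (aci) for symmetric and Stieltjes problems. The main results of \cite{BS} concern symmetric problems and the quantities
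\[
\alpha=\liminf_{n\to\infty}n\log\frac{b_n}{b_{n-1}},\qquad
U_n=\frac{s_{2n}}{(b_0\cdots b_{n-1})^2},\qquad V_n=b_0\cdots b_{n-1}c_n .
\]
Theorem 1.10 there bounds the exponential growth of $U_n$ and $V_n$ in terms of $\alpha$, and gives (cs*) for $\alpha\ge1.68746$. For the special sequence $b_n=(n+1)^c$, comparison with a cubic birth-and-death process of Valent shows that (cs*) holds if $c>3/2$ and that (cs) fails if $1<c<3/2$. Property (aci) for $1<c\le3/2$ and property (cs) for $c=3/2$ remained undecided, see \cite[Remark 7.5]{BS}. The later papers \cite{BS20,BS22} deal with operators attached to $\mathcal H$, and we know of no further progress on \eqref{AH}.

Our first two theorems apply to all indeterminate problems.

\begin{thm}\label{T1}
For an indeterminate moment problem the properties {\rm(c)}, {\rm(ac)}, {\rm(aci)} and {\rm(cs*)} are equivalent to one another and to each of the following:
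\begin{itemize}\itemsep=0pt
\item[\rm(b)] for every $m\ge0$ the sequence $(a_{0,k}s_{k+m})_{k\ge0}$ is bounded;
\item[\rm(k)] for every $m\ge0$ the function $|x|^mM(|x|)/p(x)^2$ is bounded on $\R$.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
If an indeterminate moment problem has property {\rm(aci)}, then
\[
\log M(r)=O(r^{2/3}),\qquad \liminf_{n\to\infty}\frac{(b_0\cdots b_{n-1})^{1/n}}{n^{3/2}}>0 .
\]
In particular its order is at most $2/3$.
\end{thm}

Both are proved in Section~\ref{S3}. The exponent $2/3$ cannot be lowered, see Remark~\ref{R1}.

For symmetric problems we translate (k) into a condition on $(b_n)$. For $x\ge0$ let
\begin{equation}\label{GW}
G(x)=\sum_{n:\,2b_n\le x}\arcosh\frac{x}{2b_n},\qquad W(x)=\sum_{n=0}^\infty\arsinh\frac{x}{2b_n}.
\end{equation}
If $\alpha>1$, then $W$ is finite, and the problem is indeterminate by \cite[Proposition 1.7]{BS}.

\begin{thm}\label{T3}
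A symmetric moment problem with $1<\alpha\le\infty$ has property {\rm(aci)}, or equivalently {\rm(cs*)}, if and only if
\begin{equation}\label{crit}
\lim_{x\to\infty}\frac{2G(x)-W(x)}{\log x}=+\infty .
\end{equation}
\end{thm}

This follows from Theorems~\ref{T1} and~\ref{kernel}. In Section~\ref{S5} we use it to locate the threshold to second order.

\begin{thm}\label{T4}
For a symmetric indeterminate moment problem put
\[
\gamma_n=n^2\log\frac{b_n}{b_{n-1}}-\frac{3n}2 .
\]
\begin{itemize}\itemsep=0pt
\item[\rm(i)] If $\gamma_n\to+\infty$, in particular if $\alpha>3/2$, then {\rm(cs*)} and {\rm(aci)} hold.
\item[\rm(ii)] If $(\gamma_n)$ is bounded above, then even {\rm(c)} fails.
\end{itemize}
\end{thm}

The next theorem, proved in Section~\ref{S6}, is the optimal form of the estimates in \cite[Theorems 1.10 and 5.2]{BS}. With $\Beta$ the beta function, let
\[
\kappa(\alpha)=\frac1{2\alpha}\Beta\Big(\frac1{2\alpha},\frac12\Big).
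\]

\begin{thm}\label{T5}
For a symmetric moment problem with $\alpha<\infty$ we have
\begin{itemize}\itemsep=2pt
\item[\rm(i)] $\limsup_n U_n^{1/n}\le4\kappa(\alpha)^{-2\alpha}$ if $\alpha>0$,
\item[\rm(ii)] $\limsup_n V_n^{1/n}\le\frac12\big(\kappa(\alpha)/\cos\frac{\pi}{2\alpha}\big)^{\alpha}$ if $\alpha>1$,
\item[\rm(iii)] $\limsup_n (c_{2n-j}s_{2n})^{1/n}\le\big(2\cos\frac{\pi}{2\alpha}\big)^{-2\alpha}$ for every $j\ge0$ if $\alpha>1$.
\end{itemize}
All three are equalities for $b_n=(n+1)^\alpha$.
\end{thm}

Section~\ref{S7} completes the case $b_n=(n+1)^c$: each of the five properties holds exactly when $c>3/2$. In Appendix~\ref{App} we show that (cs) does not imply (cs*), and that a problem of order zero can fail to have (aci). Thus all the questions in \cite[Remarks 1.3 and 7.5]{BS} are answered.

Several ingredients come from earlier work. The value $3/2$ appears in the examples of \cite{BS}, and the bare implication $\alpha>3/2\Rightarrow$ (cs*) is within reach of the comparison results of that paper, which we also use. The functions $e^G$ and $e^W$ are products of characteristic roots of \eqref{rec}. Such products are familiar in the asymptotics of orthogonal polynomials with regularly varying coefficients, see Van Assche and Geronimo \cite{VG}; here they are needed with logarithmic error and under a one-sided assumption. The monotone quadratic form in Proposition~\ref{real} is of the kind used by Dombrowski and Nevai \cite{DN}. The constant in Theorem~\ref{T5}(i) is the one belonging to Freud weights \cite{LMS}. For $b_n=(n+1)^\alpha$, equality in (ii) amounts to Valent's formula for the type, proved by Bochkov \cite{Bo}; see also Pruckner \cite{Pr} for coefficients with power asymptotics. The convolution inequality behind Theorem~\ref{T2} is modelled on proofs of the $\cos\pi\rho$ theorem by Kjellberg and Ess\'en, see \cite{Es}.

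\section{Preliminaries}\label{S2}

The letter $C$ stands for positive constants which may change from line to line. They may depend on the moment problem and on fixed parameters.

Expanding $x^n$ in $P_0,\dots,P_n$ and applying the Cauchy--Schwarz inequality, we get for any moment problem
\begin{equation}\label{CS}
x^{2n}\le s_{2n}\sum_{k=0}^nP_k(x)^2,\qquad x\in\R .
\end{equation}

For the rest of this section the problem is indeterminate. We use the following classical facts, see \cite[Chapters 2 and 3]{Ak}. The function $p\ge1$ is continuous, and $M(r)\le Ce^r$ by a theorem of M.~Riesz. With $D(z)=zK(z,0)$ there is an entire function $B$, real on $\R$, such that
\begin{equation}\label{CD}
(z-w)K(z,w)=B(z)D(w)-B(w)D(z).
\end{equation}
The zero set $Z$ of $D$ is real, and
\begin{equation}\label{Next}
s_n=\sum_{x\in Z}\frac{x^n}{p(x)^2}\quad(n\ge0),\qquad \sum_{x\in Z}\frac1{1+x^2}<\infty .
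\end{equation}
The first formula describes an N-extremal solution, and the second holds because $D$ is of exponential type.

The $k$th Taylor coefficient of the $\ell^2$-valued entire function $z\mapsto(P_n(z))_{n\ge0}$ has norm $c_k$, and $a_{j,k}$ is the inner product of two such coefficients. Hence
\begin{equation}\label{Phi}
|a_{j,k}|\le c_jc_k,\qquad c_kr^k\le M(r)\le\Phi(r):=\sum_{n=0}^\infty c_nr^n .
\end{equation}
Taking $r=k$ gives a constant $L$ with $c_k\le(L/k)^k$ for $k\ge1$.

The following lemma shows that the first row of $\mathcal A$ controls the whole kernel up to polynomial factors.

\begin{lem}\label{basic}
We have
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $\Phi(r+1)\le CrM(r)$ for $r\ge1$,
\item[\rm(ii)] $p(z)\le C|z+i|^2|K(z+i,0)|$ for $\im z\ge0$,
\item[\rm(iii)] $M(r)\le Cr^3\max_k|a_{0,k}|r^k$ for $r\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(\xi_k)$ be either $(c_k)$ or $(|a_{0,k}|)$, so that $\xi_0\ge1$ and $\xi_k\le c_0c_k$. Let $r\ge1$. For $k>4Lr$ we have $\xi_k(r+1)^k\le c_02^{-k}$, and for $k\le4Lr$ we have $(r+1)^k\le e^{4L}r^k$. Therefore
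\begin{equation}\label{maxterm}
\sum_{k=0}^\infty\xi_k(r+1)^k\le Cr\max_k\xi_kr^k .
\end{equation}
Together with \eqref{Phi} this proves (i).

By \eqref{CD},
\[
h(w):=\im\frac{B(w)}{D(w)}=\frac{p(w)^2\im w}{|D(w)|^2}
\]
is positive and harmonic in the upper half-plane. Harnack's inequality gives $h(w)\le h(i)|w+i|^2/\im w$, so $p(w)\le C|w||D(w)|$ for $\im w\ge1$. Since the zeros of each $P_n$ are real, $p(z)\le p(z+i)$ for $\im z\ge0$, and (ii) follows.

Finally, (iii) follows from (ii), \eqref{maxterm} and $p(\bar z)=p(z)$.
\end{proof}

\section{The matrix product $\mathcal A\mathcal H$ for a general moment problem}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T1}]
Clearly (c) implies (b). By \eqref{chain} it remains to show (b) $\Rightarrow$ (k) $\Rightarrow$ (cs*).

Assume (b) and fix $m$. Given $k$, choose $j\in\{m+3,m+4\}$ with $k+j$ even. For $|x|\ge1$ we get from \eqref{CS}
\[
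|a_{0,k}||x|^{k+m+3}\le|a_{0,k}|s_{k+j}\,p(x)^2\le Cp(x)^2,
\]
with $C$ independent of $k$ and $x$. Lemma~\ref{basic}(iii) now gives (k).

Assume (k). By Lemma~\ref{basic}(i), for each $m$ we have $|x|^m\Phi(|x|)/p(x)^2\le C/(1+x^2)$ on $\R$. Hence by \eqref{Next}
\[
\sum_{k=0}^\infty c_k|s_{k+m}|\le\sum_{x\in Z}\frac{|x|^m\Phi(|x|)}{p(x)^2}<\infty .\qedhere
\]
\end{proof}

For a function $f$ on $(0,\infty)$ write
\[
Tf(y)=\frac1\pi\int_0^\infty\frac{yf(x)}{x^2+y^2}\,dx=\frac1\pi\int_0^\infty\frac{f(yt)}{1+t^2}\,dt .
\]
For $0\le\rho<1$ the operator $T$ multiplies $x^\rho$ by $1/(2\cos\frac{\pi\rho}2)$. In particular it halves constants and fixes $x^{2/3}$.

\begin{lem}\label{conv}
Let $f\colon(0,\infty)\to[0,\infty)$ be non-decreasing, and suppose $Tf(y)\le f(y)$ for $y\ge y_0$. Then $f(r)=O(r^{2/3})$ as $r\to\infty$.
\end{lem}

\begin{proof}
The function $Tf$ is non-decreasing. After adding the constant $2f(y_0)$ to $f$ we may therefore assume $Tf\le f$ everywhere.

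Let $A\ge1$, and put $g(x)=x^{2/3}+x^{5/6}$ for $x\le A$ and $g(x)=0$ for $x>A$. With $\lambda=1/(2\cos\frac{5\pi}{12})>1$ we have
\[
Tg(y)\ge y^{2/3}+\lambda y^{5/6}-\frac y\pi\int_A^\infty\frac{x^{2/3}+x^{5/6}}{x^2}\,dx .
\]
We can thus fix $A$ so large that $Tg\ge g$ on $(0,1)$.

For $r>1$ consider $v(t)=f(r)g(t)/g(A)-f(rt)$ and $S=\sup_t\max(v(t),0)<\infty$. On $[1,\infty)$ we have $v\le0$, and on $(0,1)$ we have $v\le Tv\le S/2$. Hence $S=0$. The inequality $v(1/r)\le0$ gives $f(r)\le g(A)f(1)r^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $f=\log M$. With the constant of Lemma~\ref{basic}(ii), the function
\[
u(z)=\log\big(C|z+i|^2|K(z+i,0)|\big)
\]
is harmonic for $\im z>-1$, and $u\ge\log p\ge0$ for $\im z\ge0$. Being non-negative, $u$ majorizes the Poisson integral of its values on $\R$.

By Theorem~\ref{T1} we may use (k) with $m=8$, which gives
\[
u(x)\ge\log p(x)\ge\tfrac12f(|x|)+4\log|x|-C,\qquad x\in\R\setminus\{0\}.
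\]
The Poisson integral of $\log|x|$ at $iy$ equals $\log y$. Hence
\[
u(iy)\ge Tf(y)+4\log y-C .
\]
On the other hand $|K(w,0)|\le p(0)\Phi(|w|)$, so Lemma~\ref{basic}(i) gives
\[
u(iy)\le f(y)+3\log y+C,\qquad y\ge1 .
\]
Thus $Tf(y)\le f(y)$ for large $y$, and $f(r)=O(r^{2/3})$ by Lemma~\ref{conv}.

The leading coefficient $(b_0\cdots b_{n-1})^{-1}$ of $P_n$ is at most $c_n\le M(r)r^{-n}$. For $r=n^{3/2}$ this is at most $e^{Cn}n^{-3n/2}$, which proves the second assertion.
\end{proof}

\section{Estimates of the reproducing kernel via $G$ and $W$}\label{S4}

From now on all moment problems are symmetric. In this section we assume $\alpha>0$ and fix $0<\beta<\alpha$. Then $(b_n)$ eventually increases to infinity, so there is $n_0\ge1$ with
\begin{equation}\label{n0}
b_n\ge e^{\beta/n}b_{n-1}\quad(n\ge n_0),\qquad b_n\le b_{n_0}\quad(n\le n_0).
\end{equation}
The counting function
\[
\nu(t)=\#\{n\ge0\colon 2b_n\le t\}
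\]
vanishes near $0$ and satisfies $\nu(t)\le Ct^{1/\beta}$. We begin with the real axis.

\begin{prop}\label{real}
Let $x\ge2b_{n_0}$ and $N=\nu(x)$. Then $P_0(x),\dots,P_{N+1}(x)$ are positive, and
\[
P_N(x)\ge2^{-n_0}e^{G(x)},\qquad \sup_{n\ge0}|P_n(x)|\le CN^{3/2}e^{G(x)} .
\]
\end{prop}

\begin{proof}
We write $P_n$ for $P_n(x)$. Note that $N>n_0$, and that $2b_n\le x$ exactly when $n<N$. For such $n$ let
\[
\sigma_n=\tfrac12\Big(x+\sqrt{x^2-4b_n^2}\Big),\qquad\text{so that}\qquad \sigma_n+\frac{b_n^2}{\sigma_n}=x,\quad b_n\le\frac x2\le\sigma_n\le x .
\]
The $\sigma_n$ decrease for $n\ge n_0$. The products $\Pi_n=\prod_{k<n}\sigma_k/b_k$ are non-decreasing, and $\Pi_N=e^{G(x)}$.

\emph{Lower bound.} The quotients $t_n=b_nP_{n+1}/P_n$ satisfy $t_0=x$ and $t_{n+1}=x-b_n^2/t_n$. Let $n<N$ and $k=\max(n,n_0)$. If $t_n\ge\sigma_k$, then
\[
x\ge t_{n+1}\ge x-b_k^2/\sigma_k=\sigma_k .
\]
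By induction, $\sigma_{\max(n,n_0)}\le t_n\le x$ for $n<N$, and $0<t_N\le x<2b_N$. So $P_0,\dots,P_{N+1}$ are positive and $P_{N+1}<2P_N$. Moreover $t_n/\sigma_n$ lies in $[\frac12,2]$ for $n<n_0$ and is at least $1$ for $n_0\le n<N$. This gives
\[
P_N\ge2^{-n_0}\Pi_N,\qquad P_n\le2^{n_0}\Pi_n\quad(n\le n_0).
\]

\emph{Upper bound for $n\le N$.} For $n_0\le n<N$ put $w_n=\sigma_nP_n-b_{n-1}P_{n-1}$. By \eqref{rec},
\begin{equation}\label{wn}
\sigma_nP_{n+1}-b_nP_n=\frac{\sigma_n}{b_n}w_n .
\end{equation}
If $n+1<N$, the left side is at least $w_{n+1}$. Since $w_{n_0}\le2^{n_0}x\Pi_{n_0}$, we get $w_n\le2^{n_0}x\Pi_n$ for $n_0\le n<N$. Dividing \eqref{wn} by $\sigma_n$ now gives $P_{n+1}\le P_n+2^{n_0+1}\Pi_N$. Therefore
\begin{equation}\label{upN}
P_n\le2^{n_0+1}Ne^{G(x)},\qquad n\le N .
\end{equation}

\emph{Upper bound for $n>N$.} For $n\ge N$ put $\Delta_n=b_n^2-x^2/4>0$ and
\[
R_n=\frac{b_n^2(P_n^2+P_{n+1}^2)-xb_nP_nP_{n+1}}{\Delta_n}.
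\]
Completing the square in two ways, we find
\[
R_n=P_n^2+\frac{(b_nP_{n+1}-\frac x2P_n)^2}{\Delta_n}=P_{n+1}^2+\frac{(b_nP_n-\frac x2P_{n+1})^2}{\Delta_n}.
\]
By \eqref{rec}, $b_{n+1}P_{n+2}-\frac x2P_{n+1}=-(b_nP_n-\frac x2P_{n+1})$. As $\Delta_n$ increases, it follows that $R_{n+1}\le R_n$. For $n>N$ we conclude that
\[
P_n^2\le R_n\le R_{N+1}=P_{N+1}^2+\frac{(b_NP_N-\frac x2P_{N+1})^2}{\Delta_{N+1}} .
\]
Here $0<\frac x2P_{N+1}<2b_NP_N$, and $\Delta_{N+1}\ge b_{N+1}^2-b_N^2\ge2\beta b_N^2/(N+1)$ by \eqref{n0}. Hence $P_n^2\le\big(4+\frac{N+1}{2\beta}\big)P_N^2$, and \eqref{upN} finishes the proof.
\end{proof}

We turn to the imaginary axis.

\begin{prop}\label{imag}
Assume $\beta>1$. Then
\[
p(iy)^2\ge\tfrac12e^{2W(y)}\quad(y\ge0),\qquad \sup_{n\ge0}|P_n(iy)|\le2^{n_0}e^{W(y)}\quad(y\ge2b_{n_0}).
\]
\end{prop}

\begin{proof}
We may assume $y>0$. The numbers $q_n=i^{-n}P_n(iy)$ satisfy $b_nq_{n+1}=yq_n+b_{n-1}q_{n-1}$, so they are positive. Let
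\[
\tau_n=\tfrac12\Big(y+\sqrt{y^2+4b_n^2}\Big),\qquad \lambda_n=\tau_n/b_n .
\]
Then $\lambda_n^2-1=\lambda_ny/b_n$ and $\prod_n\lambda_n=e^{W(y)}$.

Put $S_n=\sum_{k\le n}q_k^2$ and $E_n=S_n+S_{n-1}$, with $E_0=1$. Multiplying the recurrence by $q_n$ and summing gives $b_nq_nq_{n+1}=yS_n$. Hence
\[
E_{n+1}-\lambda_n^2E_n=q_{n+1}^2+\lambda_n^2q_n^2-2(\lambda_n^2-1)S_n=(q_{n+1}-\lambda_nq_n)^2\ge0 .
\]
Since $E_n\to2p(iy)^2$, the first inequality follows.

Next put $w_n=q_n+b_{n-1}q_{n-1}/\tau_n$, with $w_0=1$. The recurrence gives $q_{n+1}+b_nq_n/\tau_n=\lambda_nw_n$, so
\[
w_{n+1}\le\max(1,\tau_n/\tau_{n+1})\,\lambda_nw_n .
\]
For $n\ge n_0$ we have $\tau_n\le\tau_{n+1}$. For $n<n_0$ and $y\ge2b_{n_0}$ we have $\tau_n\le2y\le2\tau_{n+1}$. Thus $q_n\le w_n\le2^{n_0}e^{W(y)}$.
\end{proof}

The passage from suprema to $\ell^2$-norms costs only a power of $|z|$.

\begin{lem}\label{tail}
Assume $\beta>1$ and let $d=\beta/(\beta-1)$. Then $p(z)\le C|z|^d\sup_n|P_n(z)|$ for $|z|\ge1$.
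\end{lem}

\begin{proof}
Let $Q_n$ be the polynomials of the second kind and $\varepsilon_n=(P_n(0)^2+Q_n(0)^2)^{1/2}$. The recurrence gives $P_{2n+1}(0)=Q_{2n}(0)=0$ and
\[
|P_{2n}(0)|=\prod_{j=1}^n\frac{b_{2j-2}}{b_{2j-1}},\qquad |Q_{2n+1}(0)|=\frac1{b_0}\prod_{j=1}^n\frac{b_{2j-1}}{b_{2j}} .
\]
So $\varepsilon_n^2=O(n^{-\beta})$ by \eqref{n0}, and $\Sigma:=\sum_n\varepsilon_n|P_n(z)|$ is finite. The variation of constants formula
\[
P_n(z)=P_n(0)+z\sum_{k<n}\big(Q_n(0)P_k(0)-P_n(0)Q_k(0)\big)P_k(z)
\]
yields
\begin{equation}\label{voc}
|P_n(z)|\le\varepsilon_n(1+|z|\Sigma).
\end{equation}
Choose an integer $1\le m\le C|z|^{1/(\beta-1)}$ with $\sum_{n\ge m}\varepsilon_n^2\le1/(2|z|)$. Using \eqref{voc} for $n\ge m$ we obtain
\[
\Sigma\le Cm\sup_n|P_n(z)|+\tfrac12+\tfrac12\Sigma .
\]
Since $P_0=1$, this means $\Sigma\le Cm\sup_n|P_n(z)|$. By \eqref{voc} we also have $p(z)\le C(1+|z|\Sigma)$, and the lemma follows.
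\end{proof}

\begin{thm}\label{kernel}
Let $1<\beta<\alpha$ and $d=\beta/(\beta-1)$. For all large $x$,
\[
2^{-n_0}e^{G(x)}\le p(\pm x)\le Cx^{d+3/2}e^{G(x)},\qquad 2^{-1/2}e^{W(x)}\le M(x)\le Cx^de^{W(x)} .
\]
Consequently {\rm(k)} is equivalent to \eqref{crit}.
\end{thm}

\begin{proof}
The zeros of $P_n$ are real and symmetric about $0$. Hence $p$ is even and $M(x)=p(ix)$. The estimates now follow from Propositions~\ref{real} and~\ref{imag}, Lemma~\ref{tail} and $\nu(x)\le Cx$. They show that
\[
\log\frac{p(\pm x)^2}{M(x)}=2G(x)-W(x)+O(\log x),
\]
which gives the last statement.
\end{proof}

In view of Theorem~\ref{T1}, this proves Theorem~\ref{T3}.

\section{The threshold $3/2$}\label{S5}

Quantities belonging to a second sequence $(\tilde b_n)$ are marked with a tilde. In the symmetric case (cs*) says that $\sum_{n\ge j/2}c_{2n-j}s_{2n}<\infty$ for every $j\ge0$.

\begin{lem}\label{comp}
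Suppose $b_n/b_{n-1}\ge\tilde b_n/\tilde b_{n-1}$ for all $n\ge1$. Then $U_n\le\tilde U_n$. If both problems are indeterminate, then also $V_n\le\tilde V_n$, and $c_{2n-j}s_{2n}\le C_j\tilde c_{2n-j}\tilde s_{2n}$ for $n>j$.
\end{lem}

\begin{proof}
The inequalities for $U_n$ and $V_n$ are \cite[Propositions 3.2 and 4.2]{BS}. The last one follows from them and the identity
\begin{equation}\label{UV}
c_{2n-j}s_{2n}=V_{2n-j}U_n\frac{(b_0\cdots b_{n-1})^2}{b_0\cdots b_{2n-j-1}}
=V_{2n-j}U_n\,b_0\cdots b_{j-1}\prod_{k=j}^{n-1}\frac{b_k}{b_{k+n-j}},
\end{equation}
since $b_k/b_{k+n-j}\le\tilde b_k/\tilde b_{k+n-j}$.
\end{proof}

Termwise integration shows that
\begin{equation}\label{int}
G(x)=\int_0^1\frac{\nu(xs)}{s\sqrt{1-s^2}}\,ds,\qquad W(x)=\int_0^\infty\frac{\nu(xs)}{s\sqrt{1+s^2}}\,ds .
\end{equation}
We need the corresponding integrals of powers:
\begin{equation}\label{beta}
I_\rho:=\int_0^1\frac{s^{\rho-1}\,ds}{\sqrt{1-s^2}}=\frac12\Beta\Big(\frac\rho2,\frac12\Big),\qquad
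\int_0^\infty\frac{s^{\rho-1}\,ds}{\sqrt{1+s^2}}=\frac12\Beta\Big(\frac\rho2,\frac{1-\rho}2\Big)=\frac{I_\rho}{\cos\frac{\pi\rho}2}.
\end{equation}
The first holds for $\rho>0$ and the second for $0<\rho<1$.

\begin{lem}\label{F}
Assume $\alpha>1$ and put $F=2G-W$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] If $L\ge0$ and $b_n/(n-L)^{3/2}$ is eventually non-decreasing, then $F(x)\ge L\log x-C$ for large $x$.
\item[\rm(ii)] If $\nu(t)=qt^{2/3}+O(1)$ for some $q>0$, then $F(x)=O(\log x)$.
\end{itemize}
\end{lem}

\begin{proof}
Let
\[
\varphi(s)=\frac{2}{s\sqrt{1-s^2}}\,\mathbf 1_{(0,1)}(s)-\frac1{s\sqrt{1+s^2}} .
\]
This function is positive on $(0,1)$, negative on $(1,\infty)$ and integrable over $(\frac12,\infty)$. Near $0$ it equals $1/s+O(s)$. By \eqref{beta}, $\int_0^\infty s^{2/3}\varphi(s)\,ds=0$. So for every real $q$
\begin{equation}\label{Fq}
F(x)=\int_0^\infty\big(\nu(xs)-q(xs)^{2/3}\big)\varphi(s)\,ds .
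\end{equation}
In case (ii) we have $|\nu(t)-qt^{2/3}|\le C\min(1,t^{2/3})$, and the claim follows.

For (i) choose $n_1>\max(n_0,L)$ such that $q_j=(j-L)(2b_j)^{-2/3}$ is non-increasing for $j\ge n_1$, and let $t_*=2b_{n_1}$. If $j\ge n_1$ and $2b_j\le t<2b_{j+1}$, then $\nu(t)=j+1$, and therefore
\begin{equation}\label{qj}
q_{j+1}t^{2/3}+L\le\nu(t)\le q_jt^{2/3}+L+1 .
\end{equation}
Given $x\ge2t_*$, define $n$ by $2b_n\le x<2b_{n+1}$ and put $q=\max\{q_{n+1},(n-L)x^{-2/3}\}$. Then
\begin{equation}\label{qq}
q_{n+1}\le q\le q_n,\qquad n-L\le qx^{2/3}\le n+1-L .
\end{equation}
It follows that
\[
\nu(t)-qt^{2/3}\ge L\quad(t_*\le t\le x),\qquad \nu(t)-qt^{2/3}\le L+1\quad(t\ge x).
\]
Indeed, for $t\in[2b_n,2b_{n+1})$ this comes from the second part of \eqref{qq}, and for the other $t$ from \eqref{qj} and the first part. Since $q\le q_{n_1}$, formula \eqref{Fq} gives
\[
F(x)\ge-q_{n_1}\int_0^{t_*/x}(xs)^{2/3}\varphi(s)\,ds+L\int_{t_*/x}^1\varphi(s)\,ds+(L+1)\int_1^\infty\varphi(s)\,ds .
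\]
The middle term is $L\log x+O(1)$, and the other two are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For fixed $L\ge0$,
\begin{equation}\label{exp}
n^2\log\Big(\frac{n-L}{n-1-L}\Big)^{3/2}-\frac{3n}2\longrightarrow\frac32\Big(L+\frac12\Big),\qquad n\to\infty .
\end{equation}
If $\gamma_n\to+\infty$, then $\alpha\ge3/2$, and by \eqref{exp} Lemma~\ref{F}(i) applies for every $L$. Hence \eqref{crit} holds, and Theorem~\ref{T3} gives (i).

If $(\gamma_n)$ is bounded above, then by \eqref{exp} there are $L\ge0$ and $n_1>L$ such that the sequence
\[
\tilde b_n=b_n\quad(n\le n_1),\qquad \tilde b_n=b_{n_1}\Big(\frac{n-L}{n_1-L}\Big)^{3/2}\quad(n>n_1)
\]
satisfies $\tilde b_n/\tilde b_{n-1}\ge b_n/b_{n-1}$ for all $n\ge1$. By Lemma~\ref{F}(ii) and Theorem~\ref{T3}, (cs*) fails for $(\tilde b_n)$. By Lemma~\ref{comp}, with the two sequences interchanged, it fails for $(b_n)$. Then (c) fails by Theorem~\ref{T1}.
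\end{proof}

\section{Optimal estimates of $U_n$ and $V_n$}\label{S6}

\begin{prop}\label{power}
Assume $\alpha>0$ and $b_n\sim\lambda n^c$ with $\lambda>0$, so that $c\ge\alpha$. Then
\[
\lim_{n\to\infty}U_n^{1/n}=4\kappa(c)^{-2c}.
\]
If moreover $\alpha>1$, then for every $j\ge0$
\[
\limsup_{n\to\infty}V_n^{1/n}=\frac12\Big(\frac{\kappa(c)}{\cos\frac\pi{2c}}\Big)^c,\qquad
\limsup_{n\to\infty}(c_{2n-j}s_{2n})^{1/n}\le\Big(2\cos\frac\pi{2c}\Big)^{-2c},
\]
with equality in the last relation when $(V_n)$ is non-decreasing. For $\alpha>1$, property {\rm(aci)} holds if $c>3/2$ and fails if $c<3/2$.
\end{prop}

\begin{proof}
None of the statements changes when $(b_n)$ is multiplied by a constant, so let $\lambda=1/2$. Put $\rho=1/c$ and $\kappa=\kappa(c)=\rho I_\rho$. Then $\nu(t)\sim t^\rho$, and $\nu(t)\le Ct^\rho$ for all $t>0$. Dominated convergence in \eqref{int} gives
\begin{equation}\label{asy}
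G(x)\sim I_\rho x^\rho,\qquad\text{and}\qquad W(x)\sim\frac{I_\rho}{\cos\frac{\pi\rho}2}\,x^\rho\quad\text{if }c>1 .
\end{equation}
By Stirling's formula,
\begin{equation}\label{prod}
(b_0\cdots b_{n-1})^{1/n}\sim\tfrac12(n/e)^c .
\end{equation}

Gaussian quadrature at the zeros $x_0,\dots,x_n$ of $P_{n+1}$ gives
\[
s_{2n}=\sum_{l=0}^n\frac{x_l^{2n}}{\sum_{k\le n}P_k(x_l)^2}.
\]
If $|x_l|\ge2b_{n_0}$, the positivity in Proposition~\ref{real} forces $\nu(|x_l|)<n$, so the denominator is at least $4^{-n_0}e^{2G(|x_l|)}$. For the other nodes $G(|x_l|)$ is bounded and the denominator is at least $1$. By \eqref{asy} we get for each $0<I<I_\rho$
\[
s_{2n}\le C(n+1)\sup_{x>0}x^{2n}e^{-2Ix^\rho}=C(n+1)\Big(\frac n{e\rho I}\Big)^{2cn}.
\]
Conversely, \eqref{CS} and Proposition~\ref{real} at $x=(n/\kappa)^c$ give
\[
s_{2n}\ge\frac{x^{2n}e^{-2G(x)}}{C(n+1)\nu(x)^3}=\Big(\frac n{e\kappa}\Big)^{2cn}e^{o(n)} .
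\]
Thus $s_{2n}^{1/n}\sim(n/(e\kappa))^{2c}$, and \eqref{prod} yields the limit of $U_n^{1/n}$.

Now let $\alpha>1$. By \eqref{Phi}, Lemma~\ref{basic}(i) and Theorem~\ref{kernel}, $\log\Phi(r)=W(r)+O(\log r)$. So $\Phi$ has order $\rho$ and type $\tau=I_\rho/\cos\frac{\pi\rho}2$. The formula for the type in terms of Taylor coefficients \cite{Le} states that $\limsup_n n^cc_n^{1/n}=(e\rho\tau)^c$. With \eqref{prod} this gives the claim about $V_n$.

By \eqref{UV} and \eqref{prod},
\[
\limsup_n(c_{2n-j}s_{2n})^{1/n}=4^{-c}\cdot4\kappa^{-2c}\cdot\limsup_nV_{2n-j}^{1/n}.
\]
The last factor is at most $(\limsup_nV_n^{1/n})^2$, with equality if $(V_n)$ is non-decreasing. Finally, the assertion about (aci) follows from \eqref{asy} and Theorem~\ref{T3}, because $2-1/\cos\frac{\pi}{2c}$ has the sign of $c-3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $0<\beta<\alpha$, with $\beta>1$ in cases (ii) and (iii). For large $n_1$ the sequence given by $\tilde b_n=b_n$ for $n\le n_1$ and $\tilde b_n=b_{n_1}(n/n_1)^\beta$ for $n>n_1$ satisfies the hypothesis of Lemma~\ref{comp}. Apply Proposition~\ref{power} to $(\tilde b_n)$ and let $\beta\to\alpha$. This proves the three inequalities.

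By \cite[Proposition 4.7]{BS}, $(V_n)$ is non-decreasing whenever the problem is indeterminate and $(b_n)$ is strictly increasing and log-concave. Hence Proposition~\ref{power} gives equality for $b_n=(n+1)^\alpha$.
\end{proof}

\begin{rem}\label{R1}
For $b_n=(n+1-\sqrt n)^{3/2}$ one finds $\gamma_n=\frac34\sqrt n+O(1)$, so (aci) holds. By \eqref{asy} and Theorem~\ref{kernel} the problem has order $2/3$ and positive type. Thus Theorem~\ref{T2} is sharp. As (aci) fails for $(n+1)^{3/2}$ by Theorem~\ref{T4}(ii), the relation $b_n\sim n^{3/2}$ does not decide the question.
\end{rem}

\begin{rem}
Let $b_{2n}=\sqrt{\lambda_n}$ and $b_{2n-1}=\sqrt{\mu_n}$, where the birth and death rates $\lambda_n,\mu_n$ are polynomials in $n$ of degree $k\ge3$ with $\lambda_n/\mu_n=1+\delta/n+O(n^{-2})$ and $1<\delta<k-1$. Then $\alpha=\min(\delta,k-\delta)>1$. By Proposition~\ref{power}, (aci) holds for $k\ge4$, although $\alpha$ can be arbitrarily close to $1$. By Lemma~\ref{F}(ii) it fails for $k=3$. The cases $\delta=k/2$, $k\ge4$, and one cubic process were treated in \cite{BS}.
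\end{rem}

\section{The symmetric moment problem with $b_n=(n+1)^c$}\label{S7}

We use Szeg\H o's theorem in the following form, see \cite[Theorem 12.7.1]{Sz} and, for general measures, \cite[Chapter 1]{Si}. Let a probability measure on $[-2R,2R]$ with infinite support have off-diagonal recurrence coefficients $\tilde b_n$. Write its absolutely continuous part as $w(\theta)\,d\theta/\pi$, where $x=2R\cos\theta$. Then
\begin{equation}\label{szego}
\lim_{n\to\infty}\frac{(\tilde b_0\cdots\tilde b_{n-1})^2}{R^{2n}}=2\exp\Big(\frac1\pi\int_0^\pi\log w(\theta)\,d\theta\Big).
\end{equation}

\begin{thm}
Let $b_n=(n+1)^c$, $c>1$. Each of the properties {\rm(c)}, {\rm(ac)}, {\rm(aci)}, {\rm(cs)}, {\rm(cs*)} holds if and only if $c>3/2$.
\end{thm}

\begin{proof}
Here $\gamma_n=(c-\frac32)n+O(1)$, and (cs) fails for $1<c<3/2$ by \cite[Theorem 7.3]{BS}. In view of Theorem~\ref{T4} and \eqref{chain}, it remains to show that (cs) fails for $c=3/2$. Put $\Phi_e(x)=\sum_nc_{2n}x^{2n}$. We bound $\Phi_e$ from below and then integrate it against a measure with smaller moments.

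\emph{Step 1.} By Proposition~\ref{power} there is $L$ with $c_k\le(Lk^{-3/2})^k$ for $k\ge1$. Let $x>0$. The terms of $\Phi(x)$ with $k^{3/2}>2Lx$ have sum at most $1\le\Phi_e(x)$. For the remaining odd $k$ we have $b_k\le6Lx$. Since $(V_n)$ is non-decreasing, $c_k\le b_kc_{k+1}$, and so $c_kx^k\le6Lc_{k+1}x^{k+1}$ for these $k$. Hence $\Phi(x)\le(6L+2)\Phi_e(x)$, and Proposition~\ref{imag} gives
\[
\log\Phi_e(x)\ge W(x)-C .
\]

\emph{Step 2.} We have $W(x)=\sum_{n\ge1}h(n)$ with $h(t)=\arsinh(\frac x2t^{-3/2})$. The function $-th'(t)$ decreases and takes values in $(0,\frac32)$. So $h$ is convex and $\int_0^1h\le h(1)+\frac32$. By the trapezoidal inequality,
\[
W(x)\ge\int_1^\infty h+\frac{h(1)}2\ge\int_0^\infty h-\frac{h(1)}2-\frac32 .
\]
Here $h(1)\le\log(1+x)$, and $\int_0^\infty h=\Beta(\frac13,\frac12)(x/2)^{2/3}$ by partial integration and \eqref{beta}. Therefore
\begin{equation}\label{Phie}
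\log\Phi_e(x)\ge\Beta\big(\tfrac13,\tfrac12\big)\,|x/2|^{2/3}-\tfrac12\log(1+|x|)-C,\qquad x\in\R .
\end{equation}

\emph{Step 3.} Let $N\ge1$ be an integer, $R=N^{3/2}$ and $\tilde b_n=\min(b_n,R)$. The corresponding measure is supported in $[-2R,2R]$. The moments are polynomials in the recurrence coefficients with non-negative coefficients, so $\tilde s_{2n}\le s_{2n}$. With $w$ as in \eqref{szego} we get
\begin{equation}\label{low}
\sum_{n=0}^\infty c_{2n}s_{2n}\ge\frac1\pi\int_0^\pi\Phi_e(2R\cos\theta)\,w(\theta)\,d\theta .
\end{equation}
By \eqref{szego} and Stirling's formula,
\[
\frac1\pi\int_0^\pi\log w(\theta)\,d\theta=3\log\frac{N!}{N^N}-\log2=-3N+\frac32\log N+O(1).
\]
We have $\int_0^\pi|\cos\theta|^{2/3}d\theta=\Beta(\frac56,\frac12)$ and $\Beta(\frac13,\frac12)\Beta(\frac56,\frac12)=3\pi$. So \eqref{Phie} gives
\[
\frac1\pi\int_0^\pi\log\Phi_e(2R\cos\theta)\,d\theta\ge3N-\frac34\log N-C .
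\]
By Jensen's inequality the right side of \eqref{low} is at least $N^{3/4}/C$, with $C$ independent of $N$. Letting $N\to\infty$ shows that the series diverges.
\end{proof}

\appendix
\section{Appendix}\label{App}

\subsection{Property (cs) does not imply (cs*)}

\begin{prop}
The symmetric moment problem with $b_n=\max(1,n-7)^{3/2}$ has property {\rm(cs)} but not property {\rm(c)}.
\end{prop}

\begin{proof}
Here $\alpha=3/2$, and (c) fails by \eqref{exp} and Theorem~\ref{T4}(ii). Apply Theorem~\ref{kernel} with $\beta=4/3$, so that $d=4$. Together with Lemma~\ref{basic}(i) and Lemma~\ref{F}(i) for $L=7$, it gives for large $x$
\[
\frac{\Phi(x)}{p(\pm x)^2}\le Cx^5e^{W(x)-2G(x)}\le\frac C{x^2}.
\]
By \eqref{Next}, $\sum_nc_{2n}s_{2n}\le\sum_{x\in Z}\Phi(|x|)/p(x)^2<\infty$.
\end{proof}

\subsection{A moment problem of order zero without (aci)}

Theorem~\ref{T2} has no converse.

\begin{prop}
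There is a symmetric moment problem with $\alpha=5/4$ and of order zero for which {\rm(aci)} fails.
\end{prop}

\begin{proof}
For $k\ge0$ let $N_k=2^{2^k}$ and $\lambda_k=\exp(\log^2N_{k+1})$. Define
\[
2b_0=2b_1=1,\qquad 2b_{n-1}=\lambda_kn^{5/4}\quad(N_k<n\le N_{k+1}).
\]
Then $\alpha=5/4$. Since $2b_{n-1}\ge\exp(\log^2n)$ for $n\ge3$, we have $\nu(t)=O(t^\varepsilon)$ for every $\varepsilon>0$. By \eqref{int} and Theorem~\ref{kernel} the order is zero.

Put $m_k=N_k^{3/2}$ and $x_k=\lambda_km_k^{5/4}$. For fixed $s>0$ and large $k$ we have $\nu(x_ks)=\lfloor m_ks^{4/5}\rfloor$. Fatou's lemma, \eqref{int} and \eqref{beta} give
\[
\liminf_{k\to\infty}\frac{W(x_k)}{m_k}\ge\frac{I_{4/5}}{\cos\frac{2\pi}5}>2I_{4/5}.
\]
On the other hand $\log x_k=O(\log^2N_k)$, so
\[
G(x_k)\le N_k\arcosh x_k+\int_0^{m_k}\arcosh\big((m_k/t)^{5/4}\big)\,dt=o(m_k)+I_{4/5}m_k .
\]
Hence $2G(x_k)<W(x_k)$ for large $k$, and \eqref{crit} fails.
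\end{proof}

\begin{thebibliography}{99}\itemsep=0pt
\bibitem{Ak} N.I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.
\bibitem{BP} C. Berg, H.L. Pedersen, On the order and type of the entire functions associated with an indeterminate Hamburger moment problem, \emph{Ark. Mat.} \textbf{32} (1994), 1--11.
\bibitem{BS11} C. Berg, R. Szwarc, The smallest eigenvalue of Hankel matrices, \emph{Constr. Approx.} \textbf{34} (2011), 107--133.
\bibitem{BS} C. Berg, R. Szwarc, Inverse of infinite Hankel moment matrices, \emph{SIGMA} \textbf{14} (2018), 109, 48 pages, arXiv:1801.06013.
\bibitem{BS20} C. Berg, R. Szwarc, Closable Hankel operators and moment problems, arXiv:1905.03010.
\bibitem{BS22} C. Berg, R. Szwarc, Self-adjoint operators associated with Hankel moment matrices, \emph{J. Funct. Anal.} \textbf{283} (2022), 109674.
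\bibitem{Bo} I. Bochkov, Polynomial birth--death processes and the second conjecture of Valent, arXiv:1712.03571.
\bibitem{DN} J. Dombrowski, P. Nevai, Orthogonal polynomials, measures and recurrence relations, \emph{SIAM J. Math. Anal.} \textbf{17} (1986), 752--759.
\bibitem{Es} M. Ess\'en, \emph{The $\cos\pi\lambda$ Theorem}, Lecture Notes in Math. 467, Springer, Berlin, 1975.
\bibitem{Le} B.Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., Providence, RI, 1996.
\bibitem{LMS} D.S. Lubinsky, H.N. Mhaskar, E.B. Saff, A proof of Freud's conjecture for exponential weights, \emph{Constr. Approx.} \textbf{4} (1988), 65--83.
\bibitem{Pr} R. Pruckner, Density of the spectrum of Jacobi matrices with power asymptotics, arXiv:1704.06789.
\bibitem{Si} B. Simon, \emph{Szeg\H o's Theorem and Its Descendants}, Princeton University Press, Princeton, NJ, 2011.
\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.
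\bibitem{VG} W. Van Assche, J.S. Geronimo, Asymptotics for orthogonal polynomials with regularly varying recurrence coefficients, \emph{Rocky Mountain J. Math.} \textbf{19} (1989), 39--49.
\end{thebibliography}

\end{document}
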